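# The Benjamin–Ono approximation for water waves with constant vorticity beyond the cubic time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim, Rowan, Tataru and Wan showed that well-prepared deep water waves with constant vorticity, of amplitude and frequency $\epsilon$, exist and follow the Benjamin–Ono flow for times of order $\epsilon^{-2}|\log\epsilon|$. Under the same hypotheses we prove existence, with uniform bounds, for times of order $\epsilon^{-3}$. We also replace the exponential growth of the approximation error by quadratic growth, which justifies the approximation for $|t|=o(\epsilon^{-5/2})$. One ingredient is a stability estimate for the Benjamin–Ono equation whose constant grows only linearly in time.

## 1. Introduction

### Setting

Gravity and vorticity are normalized to $1$ by scaling. Let $P$ be the projection onto negative frequencies, and call $f$ *holomorphic* if $Pf=f$. In holomorphic coordinates the water wave equations are [1, 2]
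$$
\begin{aligned}
&W_t+(1+W_\alpha)F+\tfrac i2W=0,\\
&Q_t-iW+FQ_\alpha+iQ+P|R|^2-\tfrac i2P[W\bar R-\bar WR]=0,
\end{aligned}\tag{1.1}
$$
where
$$
R=\frac{Q_\alpha}{1+W_\alpha},\qquad F=P\Big[\frac{R-\frac i2W}{1+\bar W_\alpha}-\frac{\bar R+\frac i2\bar W}{1+W_\alpha}\Big].
$$
To a real solution $U$ of the Benjamin–Ono equation we associate $Y^\epsilon$ by
$$
U_\tau=|D|U_x+UU_x,\qquad Y^\epsilon(t,\alpha)=-i\epsilon\,(PU)(\epsilon^2t,\epsilon(\alpha-t)).\tag{1.2}
$$
Let $\mathcal H=L^2\times\dot H^{1/2}$, fix an integer $m\ge3$, and set
$$
\mathcal M(W,Q)=\epsilon^{-\frac12}\|(W,Q)\|_{\mathcal H}+\sum_{j=0}^{m-1}\epsilon^{-j-\frac32}\|\partial^j(W_\alpha,R)\|_{\mathcal H}+\epsilon^{-\frac32}\|W-Q\|_{\dot H^{1/2}} .
$$
The *well-prepared* data of [1] are those with $\mathcal M\lesssim1$.

### Previous results

The main theorems of Ifrim, Rowan, Tataru and Wan [1, Theorems 1.5 and 1.12] give existence for $|t|\le T\epsilon^{-2}$, where $T\lesssim|\log\epsilon|$. On this interval their Sobolev bounds grow polynomially in $T$, and
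$$
\|(W-2Y^\epsilon,Q-2Y^\epsilon)\|_{\mathcal H}\lesssim e^{CT}\epsilon^{3/2}.
$$
This builds on the cubic lifespan theorem of Ifrim and Tataru [2]. I know of no later improvement. Subsequent work on (1.1) treats low regularity [3] and constructs solitary waves [4]. Related long-wave limits have been justified on the natural time scale [5], or a logarithm beyond it [6].

### New results

**Theorem 1.** Let $m\ge3$ and $K_0>0$. There are $\delta,\epsilon_0,C>0$ such that the following holds whenever $0<\epsilon\le\epsilon_0$ and the holomorphic data satisfy $\mathcal M(W_0,Q_0)\le K_0$.

**(a)** The solution of (1.1) exists for $|t|\le\delta\epsilon^{-3}$, and $\mathcal M(W(t),Q(t))\le C$ on this interval.

**(b)** For every solution $U$ of (1.2) with $\|U(0)\|_{H^2}\le K_0$, on the same interval,
$$
\|(W-2Y^\epsilon,Q-2Y^\epsilon)(t)\|_{\mathcal H}\le C(1+\epsilon^2|t|)\,\|W_0-2Y^\epsilon(0)\|_{L^2}+C\epsilon^{3/2}(1+\epsilon^2|t|)^2 .
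$$

This strengthens both main theorems of [1]:

- Given well-prepared data, choose $U(0)$ so that $2Y^\epsilon(0)=W_0$.
- Given $U(0)\in H^m$, take $W_0=2Y^\epsilon(0)$, $R_0=\mathbf 1_{|D|\le1}\partial_\alpha W_0$ and $\partial_\alpha Q_0=R_0(1+\partial_\alpha W_0)$. These data are well prepared, by (3.2) below.

In both cases the error is $o(\epsilon^{1/2})$ for $|t|=o(\epsilon^{-5/2})$, whereas the wave has size $\epsilon^{1/2}$. The two linear dispersion relations separate at $t\sim\epsilon^{-3}$. I do not prove that the approximation persists between $\epsilon^{-5/2}$ and $\epsilon^{-3}$.

Part (b) uses the following estimate.

**Theorem 2.** Let $u$ be a real solution of $u_t=\partial_x(|D|u-u^2)$ with $\|u(0)\|_{H^2}\le K_0$. Let $\tilde u\in C^1_tH^\infty_x$ be real, with $\tilde u_t=\partial_x(|D|\tilde u-\tilde u^2)+\mathcal R$. Then
$$
\|\tilde u(t)-u(t)\|_{L^2}\le C(K_0)(1+|t|)\Delta,\qquad \Delta=\|\tilde u(0)-u(0)\|_{L^2}+\Big|\int_0^t\|\mathcal R\|_{L^2}\,ds\Big| .
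$$

The linear growth is optimal: differentiate the solitons $2c/(1+c^2(x-ct)^2)$ in $c$. Gronwall's inequality, or iteration of the local $L^2$ Lipschitz bound of [7], gives an exponential constant.

### Results and ideas used

**(F1) Local theory** [2, Theorem 1]. System (1.1) is locally well posed for $(W,Q)\in\mathcal H$ and $\partial^j(W_\alpha,R)\in\mathcal H$, $j=0,1$, provided $|1+W_\alpha|$ and the Taylor coefficient ($A$ below) have positive lower bounds. Solutions depend continuously on the data and retain higher regularity. They continue as long as these norms and lower bounds are controlled.

**(F2) Conservation laws** [11, 12]. In Eulerian variables, let $\eta$ be the elevation, $\psi$ the trace of the potential and $G(\eta)$ the Dirichlet–Neumann operator. The energy and momentum
$$
\tfrac12\int\big(\psi G(\eta)\psi+\eta^2+\eta^2\psi_X+\tfrac13\eta^3\big)dX,\qquad \int\big(\eta\psi_X+\tfrac12\eta^2\big)dX
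$$
are conserved.

**(F3) Benjamin–Ono** [8, 9]. The equation is globally well posed in $H^s$, $s\ge2$. Let $\Pi=1-P$, $u_+=\Pi u$ and $D=-i\partial_x$. On $L^2_+=\Pi L^2$ put
$$
L_uf=Df-\Pi(uf),\qquad B_uf=iD^2f-2i\big(u_+Df+D\Pi(\overline{u_+}f)\big).
$$
For smooth real $u$, the operator $B_u$ is skew-symmetric. With $\dot u=\partial_x(|D|u-u^2)$, one has $[B_u,L_u]f=-\Pi(\dot uf)$ and $B_uu_+=\Pi\dot u$.

The proof of Theorem 2 adapts to forced equations the commutator identity behind Gérard's explicit formula [8]; see also [10, 13]. Section 5 combines the Benjamin–Ono conserved energies with paradifferential symmetrization, as in [14], and the modified energy method, as in [2]. The long-time estimates of [1, 2] are not used.

We write $\|\cdot\|_s$ for the $H^s$ norm, and $O_s(\mu)$ for a function with $H^s$ norm $\lesssim\mu$.

## 2. Proof of Theorem 2

By density we may assume $u$ is smooth. Since $\|\tilde u(s)\|_0\le\|u(0)\|_0+\Delta$ for $s$ between $0$ and $t$, we may also assume $\Delta\le1$.

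**Propagators.** The operator $B_u$ is $iD^2$ plus a skew-symmetric first-order operator with smooth coefficients. By the usual energy method, $\mathcal U'=B_u\mathcal U$, $\mathcal U(0)=1$ defines unitary operators on $L^2_+$, and $\mathcal U,\mathcal U^*$ preserve $H^\infty_+$. Define $\tilde{\mathcal U}$ from $\tilde u$ in the same way. By (F3),
$$
\mathcal U^*L_u\mathcal U=L_{u(0)},\qquad (\tilde{\mathcal U}^*L_{\tilde u}\tilde{\mathcal U})(s)f=L_{\tilde u(0)}f-\int_0^s\tilde{\mathcal U}^*\Pi(\mathcal R\,\tilde{\mathcal U}f)\,ds'.\tag{2.1}
$$
We have $\|uf\|_0\lesssim\|u\|_0\|f\|_0^{1/2}\|f\|_1^{1/2}$. Hence $\|L_uf\|_0+\|f\|_0\approx\|f\|_1$, with constants depending only on $\|u\|_0$. By (2.1), Gronwall's inequality and $\Delta\le1$, the operators $\mathcal U,\mathcal U^*,\tilde{\mathcal U}$ are uniformly bounded on $H^1_+$.

**The shift.** Let $\widehat{\Sigma_\eta f}(\xi)=\hat f(\xi+\eta)$ for $\xi>0$. The generator $\nabla$ of this semigroup is $d/d\xi$, with domain $\{\hat f\in H^1(0,\infty)\}$. We claim that
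$$
[\Sigma_\eta,B_u]=2i\int_0^\eta\Sigma_{\eta-\zeta}L_u\Sigma_\zeta\,d\zeta .
$$
This is checked on each of the three terms of $B_u$:

- For $D^2$, use $\Sigma_\eta D=(D+\eta)\Sigma_\eta$.
- For $D\Pi\overline{u_+}$, use in addition that $\Sigma_\eta$ commutes with $\Pi\overline{u_+}$.
- The Fourier kernels of $[\Sigma_\eta,u_+D]$ and $\int_0^\eta\Sigma_{\eta-\zeta}u_+\Sigma_\zeta\, d\zeta$ are the same multiple of $\hat u_+(\xi+\eta-\xi')\min(\xi',\eta)$.

Apply Duhamel's formula to $\eta^{-1}(\Sigma_\eta-1)\mathcal Uf$ and let $\eta\to0$. This shows that $\mathcal U(t)$ maps $\mathcal X=H_+^\infty\cap\operatorname{Dom}\nabla$ onto itself, and that
$$
\nabla\mathcal U(t)f=\mathcal U(t)\Big(\nabla f+2i\int_0^t\mathcal U^*L_u\mathcal Uf\,ds\Big).
$$
Moreover $|\widehat{B_uf}(\xi)|\lesssim\xi^2|\hat f(\xi)|+\xi\|u\|_0\|f\|_0$, so $\mathcal U(t)$ preserves $\hat f(0^+)$. The equation for $u$ was not used here, so the same statements hold for $\tilde{\mathcal U}$.

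**Comparison.** Let $V=\tilde{\mathcal U}(t)\mathcal U(t)^*$. On $\mathcal X$,
$$
[\nabla,V]=2i\,\tilde{\mathcal U}(t)\int_0^t\big(\tilde{\mathcal U}^*L_{\tilde u}\tilde{\mathcal U}-\mathcal U^*L_u\mathcal U\big)ds\;\mathcal U(t)^*.
$$
By (2.1), $\|[\nabla,V]f\|_0\lesssim|t|\Delta\|f\|_0^{1/2}\|f\|_1^{1/2}$.

For $f\in\mathcal X$, the Fourier transform of $(V-1)\Sigma_\zeta f$ vanishes at $0^+$. This function therefore lies in the domain of the generator of $\Sigma_\zeta^*$, which acts as $-\nabla$. Hence
$$
\frac d{d\zeta}\Sigma_\zeta^*(V-1)\Sigma_\zeta f=-\Sigma_\zeta^*[\nabla,V]\Sigma_\zeta f .
$$
Integrate over $\zeta>0$ and use $\|\Sigma_\zeta f\|_j\lesssim\langle\zeta\rangle^{j-2}\|f\|_2$ for $j=0,1$. This gives
$$
\|(V-1)f\|_0\lesssim|t|\Delta\|f\|_2,
$$
which extends by density to $H^2_+$.

Finally, (F3) gives $u_+(t)=\mathcal U(t)u_+(0)$ and $\partial_t\tilde u_+=B_{\tilde u}\tilde u_++\Pi\mathcal R$. Thus $\|\tilde u_+(t)-Vu_+(t)\|_0\le\Delta$. The quantities $\|L_u^ju_+\|_0$ are conserved, so $\|u(t)\|_2\le C(K_0)$. Taking $f=u_+(t)$ finishes the proof. ∎

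## 3. The rescaled water wave system

Put $\tau=\epsilon^2t$, $x=\epsilon\alpha$ and $(W,Q,R)=(\epsilon w,\epsilon q,\epsilon^2r)$. Define
$$
\zeta=1+\epsilon^2w_x,\qquad y=w_x/\zeta,\qquad v=\epsilon r-\tfrac i2w,\qquad g=r-w_x,
$$
$$
b=2\operatorname{Re}\big(v-\epsilon^2P[v\bar y]\big),\qquad a=2\operatorname{Im}P\big[v\bar r_x+\tfrac i2r\bar w_x\big],\qquad A=1+\epsilon^2\operatorname{Re}r+\epsilon^4a .
$$
In the notation of [2, §1.3], $\underline b=\epsilon b$ and $1+\underline a=A$. After applying $P$, the equations for $W$ and $R$ derived there become
$$
\begin{aligned}
w_\tau+\epsilon^{-1}r&=N_w:=P[v\bar y-bw_x],\\
r_\tau+i\epsilon^{-2}g&=N_r:=P[-br_x+i\epsilon^{-2}(Ay-w_x)-ia].
\end{aligned}\tag{3.1}
$$
Note that $\epsilon^{-2}(Ay-w_x)=(\operatorname{Re}r+\epsilon^2a-w_x)y$.

**The norm.** Set
$$
\mathcal N=\|w\|_m+\epsilon^{1/2}\|r\|_{\dot H^{m-1/2}}+\epsilon^{-1/2}\|g\|_{\dot H^{-1/2}}.
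$$
Splitting at frequency $\epsilon^{-1/3}$ and using $m\ge3$ gives $\|r\|_1\lesssim\mathcal N$.

We have $(q-w)_x=g+\epsilon^2rw_x$. Since $r$ and $w_x$ are holomorphic, Cauchy–Schwarz in the convolution gives $\|rw_x\|_{\dot H^{-1/2}}\lesssim\|r\|_0\|w_x\|_0$. It follows that
$$
\mathcal M\approx\mathcal N,\tag{3.2}
$$
with constants depending only on $m$, whenever one side is at most $K$ and $\epsilon\le\epsilon_0(K)$.

**Products.** Let $\|f\|_{\mathcal A}=\|\hat f\|_{L^1}$ and $\|f\|_{\mathcal A^1}=\|\langle\xi\rangle\hat f\|_{L^1}$. These are algebra norms, controlled by $\|f\|_1$ and $\|f\|_2$ respectively. All multilinear estimates below follow from Young's inequality on the Fourier side. If $f,h$ are holomorphic, then in $P[f\bar h]$ the frequency of $f$ is the largest, so any derivative may be moved onto $f$.

Fix a real even $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Let $T_hf$ be the bilinear multiplier with symbol $\chi(\xi_h/\xi_f)$, and let $T'_hf=hf-T_fh$. Then $T_1=1$, and $T_h$ commutes with $P$. For $s\ge0$,
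$$
\begin{aligned}
\|T_hf\|_s+\|T'_hf\|_s&\lesssim\|h\|_{\mathcal A}\|f\|_s,\\
\|(T_h'-T_h)f\|_{s+1}&\lesssim\|h\|_{\mathcal A^1}\|f\|_s,\\
\|(T_hT_{h'}-T_{hh'})f\|_{s+1}&\lesssim\|h\|_{\mathcal A^1}\|h'\|_{\mathcal A^1}\|f\|_s .
\end{aligned}\tag{3.3}
$$
Indeed, the last two symbols vanish unless some coefficient has frequency comparable to that of $f$. In the last line, constants may be subtracted from $h$ and $h'$.

**Standing assumption.** In Sections 4 and 5 the solution is smooth ($w,r\in H^\infty$), $\mathcal N\le K$, and $\epsilon\le\epsilon_0(K)$. Implicit constants may depend on $K$. The definitions give
$$
\begin{gathered}
\|r\|_1+\|y\|_{m-1}+\|v\|_{m-\frac12}+\|b\|_{m-\frac12}+\|N_w\|_{m-1}+\|N_r\|_0\lesssim1,\\
\|r\|_{m-\frac12}+\|a\|_{m-\frac12}+\|N_r\|_{m-\frac32}\lesssim\epsilon^{-1/2}.
\end{gathered}\tag{3.4}
$$

**Linear modes.** For $k=|\xi|$ define Fourier multipliers by
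$$
\lambda+\lambda^2=\epsilon k\ \ (\lambda\ge0),\qquad M=\frac1{1+\lambda},\qquad\theta=(1-M)^{1/2},\qquad S=\mathbf 1_{\epsilon k\le1}.
$$
They satisfy $\theta^2\approx\min(1,\epsilon k)$, $M(\epsilon k)^{1/2}\le1$, $0\le k\lambda'\le\lambda$ and $k|\lambda''|\lesssim\epsilon$. Put $\lambda^+=\lambda$ and $\lambda^-=-1-\lambda$. The slow and fast modes
$$
\sigma=w+i\epsilon Mr=O_m(1),\qquad h=r+i\epsilon^{-1}\lambda w=O_1(1)
$$
satisfy
$$
\sigma_\tau=i\epsilon^{-2}\lambda^+\sigma+N_w+i\epsilon MN_r,\qquad h_\tau=i\epsilon^{-2}\lambda^-h+N_r+i\epsilon^{-1}\lambda N_w.\tag{3.5}
$$

## 4. The slow equation and the low norms

Define the real-bilinear map $\mathcal B$ and the Benjamin–Ono nonlinearity $N$ by
$$
\mathcal B(f_1,f_2)=P[f_1\partial_x\bar f_2-(f_1+\bar f_1)\partial_xf_2],\qquad N(f)=\mathcal B(-\tfrac i2f,f).
$$
For holomorphic $f$ one has $\operatorname{Im}N(f)=-\frac12\partial_x(\operatorname{Im}f)^2$.

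**Lemma 3.** The function $\tilde\sigma=\sigma-\epsilon^3S\mathcal B(ir,w)$ satisfies $\tilde\sigma=\sigma+O_m(\epsilon^2)$ and
$$
\tilde\sigma_\tau=i\epsilon^{-2}\lambda\tilde\sigma+N(\tilde\sigma)+e,\qquad\|e\|_0\lesssim\epsilon^2,\quad\|e\|_{m-1}\lesssim\epsilon .
$$

*Proof.* Call a function *negligible* if it obeys the bounds claimed for $e$, and write $\simeq$ for equality modulo such functions. Multiplication by an $O_{m-1}(1)$ function preserves this class.

Call $f$ *small* if $f=O_1(\epsilon)$ and also $f=O_{m-1}(\epsilon)+O_{m-1/2}(\epsilon^{1/2})$. Multipliers of size $O(\min(1,\epsilon k))$, such as $1-M$, $1-S$ and $\lambda S$, map small functions to negligible ones.

Put $s=i\epsilon r$. By (3.3) and (3.4), the functions $s$ and $P[v\bar s_x]$ are small. If $f=O_{m-1}(1)$, then $sf=T_sf+T_f's$ and $\bar sf$ are small too.

Write $N_r=-P[br_x]+G$. Then
$$
N_w+i\epsilon MN_r=P[v\bar y]-P[b\sigma_x]-P[M,b]s_x+i\epsilon MG.
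$$
Since $|M'|\lesssim\min(\epsilon,(\epsilon/k)^{1/2})$, the symbol of the commutator obeys
$$
|M(\xi+l)-M(\xi)|\lesssim\min\big(\epsilon|l|,\ \epsilon^{1/2}|l|(|l|+|\xi|)^{-1/2}\big).
$$
The first bound gives $[M,b]s_x=O_0(\epsilon^2)$. The second gives
$$
\|[M,b]s_x\|_{m-1}\lesssim\epsilon^{1/2}\big(\|b\|_{\mathcal A^1}\|s\|_{m-\frac12}+\|s\|_{\mathcal A^1}\|b\|_{m-\frac12}\big)\lesssim\epsilon.
$$
So the commutator is negligible. Next, $\epsilon G$ is small, whence
$$
i\epsilon MG\simeq i\epsilon G\simeq P[v\bar s_x]+\tfrac\epsilon2\mathcal B(r,w)+\epsilon w_x^2 .
$$
Moving derivatives onto $v$ shows that $P[v(1-M)\bar s_x]\simeq0$. Therefore
$$
N_w+i\epsilon MN_r\simeq\mathcal B(v,\sigma)+\tfrac\epsilon2\mathcal B(r,w)+\epsilon w_x^2 .
$$
Now $v\simeq-\frac i2\sigma+\frac\epsilon2r$ and $w_x^2=-\mathcal B(w_x,w)$. Also $\epsilon\mathcal B(r,Ms)\simeq0$, because $\mathcal B(r,Ms)=O_0(\epsilon)$ and
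$$
\|\mathcal B(r,Ms)\|_{m-1}\lesssim\|r\|_{\mathcal A}\|Ms\|_m+\|r\|_{m-1}\|s\|_{\mathcal A^1}\lesssim1.
$$
As $\epsilon\mathcal B(g,w)$ is small, we obtain
$$
\sigma_\tau-i\epsilon^{-2}\lambda\sigma\simeq N(\sigma)+\epsilon\mathcal B(g,w)\simeq N(\sigma)+\epsilon S\mathcal B(g,w).
$$

The correction $\sigma-\tilde\sigma$ is $\epsilon^2S$ applied to a small function. So it is $O_m(\epsilon^2)$, and we have $\epsilon^{-2}\lambda(\sigma-\tilde\sigma)\simeq0$ and $N(\sigma)\simeq N(\tilde\sigma)$. By (3.1),
$$
\partial_\tau(\sigma-\tilde\sigma)=\epsilon S\mathcal B(g,w)+\epsilon^3S\big[\mathcal B(iN_r,w)+\mathcal B(ir,N_w)\big]-\epsilon^2S\mathcal B(ir,r).
$$
The bracket is $O_{m-2}(\epsilon^{-1/2})$. The function $\mathcal B(ir,r)$ is both $O_0(1)$ and $O_{m-3/2}(\epsilon^{-1/2})$. On the range of $S$ a derivative costs at most $\epsilon^{-1}$, so the last two terms are negligible. Subtracting proves the lemma. ∎

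Since $\epsilon^{-2}\lambda=\epsilon^{-1}k-k^2M^2$, the function $\rho(\tau,x)=\operatorname{Im}\tilde\sigma(\tau,x+\tau/\epsilon)$ solves
$$
\rho_\tau=\partial_x\big(|D|M^2\rho-\tfrac12\rho^2\big)+O_0(\epsilon^2).\tag{4.1}
$$

**Lemma 4.** Between times $0$ and $\tau$, the quantities $\|\tilde\sigma\|_0^2$ and $\epsilon^{-1}\|g\|^2_{\dot H^{-1/2}}$ change by $O(\epsilon^{1/2}+\epsilon|\tau|)$.

*Proof.* By (4.1), both $\|\tilde\sigma\|_0^2=2\|\rho\|_0^2$ and
$$
H(\rho)=-\tfrac12\langle\rho,|D|M^2\rho\rangle+\tfrac16\int\rho^3
$$
have derivative $O(\epsilon^2)$.

Let $\eta=\operatorname{Im}w$, and recall that $\operatorname{Re}f_x=|D|\operatorname{Im}f$ for holomorphic $f$. By conformal invariance of the Dirichlet integral, energy minus momentum in (F2) equals $\epsilon^2\mathcal K$, where
$$
\mathcal K=\tfrac14\|q-w\|_{\dot H^{1/2}}^2-\tfrac12\|\eta\|_{\dot H^{1/2}}^2+\int\Big(\tfrac16\eta^3\operatorname{Re}\zeta+\tfrac\epsilon2\eta^2\operatorname{Re}q_x\Big)dx .
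$$
The difference $\operatorname{Im}\tilde\sigma-\eta$ is $O_1(\epsilon)$ and equals $\epsilon\operatorname{Re}r+O_0(\epsilon^2)$. Also $kM^2=k-2\epsilon k^2+O(\epsilon^2k^3)$. Hence
$$
H(\rho)=-\tfrac12\|\eta\|_{\dot H^{1/2}}^2-\epsilon\langle|D|\eta,\operatorname{Re}g\rangle+\int\Big(\tfrac16\eta^3+\tfrac\epsilon2\eta^2\operatorname{Re}r\Big)dx+O(\epsilon^2).
$$
Using $\|g\|_{\dot H^{-1/2}}\lesssim\epsilon^{1/2}$, we get
$$
\mathcal K=\tfrac14\|g\|^2_{\dot H^{-1/2}}+H(\rho)+O(\epsilon^{3/2}).
$$
Conservation of $\mathcal K$ finishes the proof. ∎

## 5. The top-order energy

We construct an energy at the $H^m$ level whose $\tau$-derivative is $O(\epsilon)$.

### 5.1 Symmetrization

Let
$$
\beta=\zeta/\bar\zeta,\qquad \gamma=A\zeta^{-2},\qquad \nu=A^{1/2}/|\zeta|=:1+\epsilon^2n,\qquad\kappa=\nu/\beta=\gamma/\nu.
$$
The function $n$ is real. Expanding in the algebra $\mathcal A^1$ gives $n=n_1+O(\epsilon)$ and $\kappa=1+\epsilon^2\kappa_1+O(\epsilon^3)$, where
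$$
n_1=\operatorname{Re}(\tfrac12r-w_x),\qquad\kappa_1=\tfrac12(\operatorname{Re}r+\bar w_x-3w_x).
$$
These two functions are $O(1)$ in $\mathcal A$ and $O(\epsilon^{-1/2})$ in $\mathcal A^1$. Put $\tilde w=T_\kappa w=w+O_m(\epsilon^2)$.

**Lemma 5.** We have
$$
\begin{aligned}
\tilde w_\tau+T_b\tilde w_x+\epsilon^{-1}T_\nu r&=F_1+O_m(\epsilon),\\
r_\tau+T_br_x+i\epsilon^{-2}(r-T_\nu\tilde w_x)&=F_2+O_{m-\frac12}(\epsilon^{1/2}),
\end{aligned}
$$
where
$$
\begin{aligned}
F_1&=P[v\bar w_x-T'_{w_x}(v+\bar v)]+\epsilon T_{w_x-\bar w_x}r+\tfrac12T_{\operatorname{Im}g+\epsilon(3r_x-\bar r_x)}w,\\
F_2&=P[iT'_{w_x}\operatorname{Re}r-T'_{r_x}(v+\bar v)-ia]-i(w_x^2-2T_{w_x}w_x)-iT_{\partial_x\kappa_1}w .
\end{aligned}
$$
Moreover $\|F_1\|_m+\epsilon^{1/2}\|F_2\|_{m-1/2}\lesssim1$.

*Proof.* Let $F_j^0$ denote $F_j$ without its last term. Since $P[v\bar w_x]=PT'_{\bar w_x}v$, the terms of $F_1^0$ containing $r$ combine into differences $T'-T$. The bounds on $F_j$ then follow from (3.3) and (3.4).

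By (3.3),
$$
N_w+T_bw_x=P[v\bar w_x-T'_{w_x}(v+\bar v)]+T_{\zeta\bar y-\bar w_x}v+O_m(\epsilon^2).
$$
The coefficient $\zeta\bar y-\bar w_x=w_x-\bar w_x-\epsilon^{-2}(\beta-1)$ is $O(\epsilon^2)$ in $\mathcal A$. So in that term $v$ may be replaced by $\epsilon r$, and
$$
w_\tau+T_bw_x+\epsilon^{-1}T_\beta r=F_1^0+O_m(\epsilon^2).\tag{5.1}
$$

Induction with (3.3) gives $\|w_x^j-jT_{w_x^{j-1}}w_x\|_m\le C^j$. Summing the geometric series for $y$,
$$
y=T_{\zeta^{-2}}w_x-\epsilon^2(w_x^2-2T_{w_x}w_x)+O_m(\epsilon^4).
$$
Insert this in (3.1), together with $Ay=T_Ay+T'_y(A-1)$ and $br_x=T_br_x+T'_{r_x}b$. The result is
$$
r_\tau+T_br_x+i\epsilon^{-2}(r-T_\gamma w_x)=F_2^0+O_{m-\frac12}(\epsilon).\tag{5.2}
$$

By (3.3), each of the following is $O_m(\epsilon)$:
$$
T_\kappa T_bw_x-T_b\tilde w_x,\qquad\epsilon^{-1}(T_\kappa T_\beta-T_\nu)r,\qquad\epsilon^{-2}(T_\nu\tilde w_x-T_\gamma w_x)-T_{\partial_x\kappa_1}w .
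$$
The third of these and (5.2) give the equation for $r$.

For the other equation we compute $\kappa_\tau$ in $\mathcal A$. By (3.1), $\zeta_\tau=-\epsilon r_x+O(\epsilon^2)$, $v_\tau=O(\epsilon^{-1})$ and $r_\tau=O(\epsilon^{-2})$. Moving the derivative in $P[v\bar r_{x\tau}]$ onto $v$ gives $a_\tau=O(\epsilon^{-2})$. Hence $A_\tau=\operatorname{Im}g+O(\epsilon)$. Since $\kappa=A^{1/2}\bar\zeta^{1/2}\zeta^{-3/2}$,
$$
\kappa_\tau=\tfrac12\big(\operatorname{Im}g+\epsilon(3r_x-\bar r_x)\big)+O(\epsilon).
$$
Applying $T_\kappa$ to (5.1) completes the proof. ∎

Define
$$
p=i\epsilon^{1/2}|D|^{-1/2}r,\qquad z_+=\tilde w+\theta p,\qquad z_-=p-\theta\tilde w,\qquad Z_\pm=\langle D\rangle|D|^{m-1}z_\pm .
$$
Then $Z_\pm=O_0(1)$. Since $\theta p=i\epsilon Mr$, we also have $z_+=\sigma+O_m(\epsilon^2)$. Lemma 5 implies
$$
\partial_\tau Z_\pm=i\epsilon^{-2}\lambda^\pm Z_\pm+iT_b|D|Z_\pm\pm iT_n(\epsilon|D|)^{1/2}Z_\pm+O_0(1).\tag{5.3}
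$$
To see this, note that every multiplier $\mu$ used to form $Z_\pm$ obeys $|k\mu'|\lesssim|\mu|$. Commuting it with $T_b$ or $T_n$ gains a factor $|l|/k\le\frac12$, where $l$ is the frequency of the coefficient. The commutators are thus bounded by $\|b\|_{\mathcal A^1}+\epsilon^{1/2}\|n\|_{\mathcal A^1}\lesssim1$.

Up to these commutators, the $n$-terms in the equations for $(\tilde w,p)$ are $iT_n(\epsilon|D|)^{1/2}(p,\tilde w)$. They take the diagonal form in (5.3) because $(1-\theta)(\epsilon k)^{1/2}\le1$ and $\|n\|_{\mathcal A}\lesssim1$.

### 5.2 The cubic terms

Let $E_2=\|\tilde w\|_{\dot H^m}^2+\|p\|_{\dot H^m}^2$, and differentiate it using Lemma 5. The linear terms cancel.

Let $k,k'$ be the two high frequencies in a paraproduct term, and let $l=k'-k$. Because $b$ and $n$ are real, the transport terms and the sum of the two $n$-terms symmetrize to constant multiples of the symbols
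$$
\begin{aligned}
kk'^j\chi(l/k)-k'k^j\chi(l/k')&=O(|l|k^j)\qquad (j=2m,\ 2m-1),\\
k'^{2m}\chi(l/k)-k'k^{2m-1}\chi(l/k')&=O(|l|k^{2m-1}).
\end{aligned}\tag{5.4}
$$
So no derivative is lost, and we may replace $\tilde w,b,n$ by $w,v+\bar v,n_1$ at cost $O(\epsilon)$. Thus $\frac d{d\tau}E_2=\Gamma+O(\epsilon)$, where $\Gamma$ is the cubic form
$$
\begin{aligned}
\Gamma={}&2\operatorname{Re}\langle F_1-T_{v+\bar v}w_x-\epsilon T_{n_1}r,\ |D|^{2m}w\rangle\\
&+2\epsilon\operatorname{Re}\langle F_2-T_{v+\bar v}r_x+T_{n_1}|D|w,\ |D|^{2m-1}r\rangle .
\end{aligned}
$$

From now on $\hat f(k)$ denotes the Fourier transform at $-k$, and $k_3=k_1+k_2$. A subscript $j$ on a multiplier means evaluation at $k_j$. Put
$$
\Lambda_c(f_1,f_2,f_3)=\operatorname{Re}\iint_{k_1,k_2>0}c(k_1,k_2)\,\hat f_1(k_1)\hat f_2(k_2)\overline{\hat f_3(k_3)}\,dk_1dk_2 .
$$
After conjugation if necessary, each term of $\Gamma$ has this form. Its symbol is homogeneous and smooth on the closed quadrant minus the origin. By a smooth partition of unity in $k_1/k_2$ and relabelling, we make all symbols supported in $k_1\le2k_2$. In that region we write $c=\mathcal O(\mu)$ if $|c|+|k_2\partial_{k_2}c|\lesssim\mu$.

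The term containing $T_{\operatorname{Im}g}w$ has $f_1=g$ and symbol $\mathcal O(k_2^{2m})$. With $v=\epsilon r-\frac i2w$, the other terms are as follows.

| factors | $www$ | $wwr$ | $wrr$ | $rrr$ |
|---|---|---|---|---|
| coefficient | $1$ | $\epsilon$ | $\epsilon$ | $\epsilon^2$ |
| degree of symbol | $2m+1$ | $2m+1$ | $2m$ | $2m$ |

All these symbols vanish at $k_1=0$. Indeed, in $F_1$ and $F_2$ an undifferentiated input never has much lower frequency than the other input. A low output frequency is multiplied by $|D|^{2m}$ or $|D|^{2m-1}$. The remaining terms are covered by (5.4).

In the $wwr$ terms with $f_1=w$, the symbol vanishes to second order. These terms either have inputs of comparable frequency, or come from $T_{\partial_x\kappa_1}w$, or come from $\operatorname{Re}w_x$ in $n_1$, which gains a further $k_1$ by (5.4).

Now substitute $r=-i(|D|/\epsilon)^{1/2}p$ in the last two slots. Then $\Gamma$ is a sum of forms with symbols $\mathcal O(\mu k_2^{2m})$, where $\mu$ is given by
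$$
\begin{array}{c|ccc}
 & \{f_2,f_3\}=\{w,w\} & \{w,p\} & \{p,p\}\\ \hline
f_1=w & k_1 & k_1(\epsilon k_1)^{1/2} & k_1\\
f_1=r & \epsilon k_1 & (\epsilon k_1)^{1/2} & \epsilon k_1\\
f_1=g & 1 & 0 & 0
\end{array}\tag{5.5}
$$
The upper left entry is exactly $2\operatorname{Re}\langle N(w),|D|^{2m}w\rangle$. We denote it by $\Lambda_{c_0}(w,w,w)$.

### 5.3 The Benjamin–Ono correction

For holomorphic $f$ and $u=\frac12\operatorname{Im}f$, expand
$$
16\|L_u^mu_+\|_0^2=\|f\|_{\dot H^m}^2+J(f),\qquad J=\sum_{j=3}^{2m+2}I_j .
$$
Here $I_j$ is a translation-invariant $j$-linear form in $u$, with symbol $O(\max|\xi_i|^{2m+2-j})$ on $\sum\xi_i=0$. The two largest frequencies are comparable, so
$$
|I_j|\lesssim\|f\|^2_{\dot H^{m+1-j/2}}\|f\|_{\mathcal A}^{j-2}.
$$
After interpolation between $L^2$ and $\dot H^m$, the power of $\|f\|_{\dot H^m}$ is $2-\frac{j-2}{2m}<2$. Hence, for an increasing function $\Phi$ depending only on $m$,
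$$
|J(f)|\le\tfrac14\|f\|_{\dot H^m}^2+\Phi(\|f\|_0).\tag{5.6}
$$

The relation $\lambda+\lambda^2=\epsilon k$ gives
$$
\lambda_1+\lambda_2-\lambda_3=\frac{2\lambda_1\lambda_2}{1+\lambda_1+\lambda_2+\lambda_3}=2\epsilon^2k_1k_2\,\phi,\qquad\phi=\frac{M_1M_2}{1+\lambda_1+\lambda_2+\lambda_3}.\tag{5.7}
$$
The function $\phi$ is symmetric in $k_1,k_2$, and $\phi=1+\mathcal O(\theta_2^2)$.

**Lemma 6.** $\frac d{d\tau}J(\tilde\sigma)=-\Lambda_{\phi c_0}(\sigma,\sigma,\sigma)+O(\epsilon)$.

*Proof.* We use Lemma 3. Each $I_j$ carries at most $2m-1$ derivatives, so $|dJ(\tilde\sigma)e|\lesssim\|e\|_{m-1}\lesssim\epsilon$. The translation $i\epsilon^{-1}|D|$ contributes nothing. What remains of the equation is
$$
\big[-i|D|^2\tilde\sigma+N(\tilde\sigma)\big]+i|D|^2(1-M^2)\tilde\sigma .
$$
The bracket is the Benjamin–Ono vector field, which conserves $\|f\|_{\dot H^m}^2+J(f)$. Its contribution is therefore $-\Lambda_{c_0}(\tilde\sigma,\tilde\sigma,\tilde\sigma)$.

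Write $I_3=\Lambda_{c_3}$ with $c_3$ symmetric. The cubic part of the conservation law says that $2ik_1k_2c_3$ is the symmetrization of $-c_0$. By (5.7), the last term in the display thus contributes $\Lambda_{(1-\phi)c_0}(\tilde\sigma,\tilde\sigma,\tilde\sigma)$ through $I_3$.

For $j\ge4$, that term multiplies the symbol of $I_j$ by a constant times $\sum_i\omega(\xi_i)$, where $\omega(\xi)=\xi|\xi|(1-M^2)$. This function is odd, and $|\omega'|\lesssim\epsilon\xi^2$. If $|\xi_1|\ge|\xi_2|\ge\cdots$, then $|\sum\omega(\xi_i)|\lesssim\epsilon\xi_1^2|\xi_3|$. The contribution is therefore $O(\epsilon\|\tilde\sigma\|_m^2\|\tilde\sigma\|_{\mathcal A^1}^{j-2})=O(\epsilon)$.

Finally, replacing $\tilde\sigma$ by $\sigma$ costs $O(\epsilon^2)$. ∎

### 5.4 The normal form correction

**Proposition 7.** There is a functional $E_3=O(\epsilon)$ such that $E=E_2+J(\tilde\sigma)+E_3$ satisfies $|dE/d\tau|\lesssim\epsilon$.

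*Proof.* We must cancel $\Gamma-\Lambda_{\phi c_0}(\sigma,\sigma,\sigma)$ up to $O(\epsilon)$.

**Step 1: decomposition into modes.** By (5.5) and (3.4), the region $\epsilon k_1>1$ contributes at most a constant times
$$
\int_{k>1/\epsilon}\epsilon k\,\big(k|\hat w|+k|\hat\sigma|+|\hat r|\big)\,dk\lesssim\epsilon .
$$
So we restrict to $\epsilon k_1\le1$, where $\lambda_1\approx\epsilon k_1\lesssim\theta_2^2$.

In the first slot we use the identities
$$
w=\frac{\sigma-i\epsilon Mh}{1+\theta^2},\qquad r=\frac{h-ikM\sigma}{1+\theta^2},\qquad g=\frac{(1+\lambda)h+ik\theta^2\sigma}{1+\theta^2}.
$$
Set $\ell_+=S\sigma$ and $\ell_-=S\langle D\rangle^{-1}h$. By (3.4) and (3.5),
$$
\|\ell_\pm\|_{\mathcal A^1}\lesssim1,\qquad\|\partial_\tau\ell_\pm-i\epsilon^{-2}\lambda^\pm\ell_\pm\|_{\mathcal A}\lesssim1.\tag{5.8}
$$
In the other two slots we replace $w,\sigma$ by $\tilde w,z_+$, at cost $O(\epsilon^2)$, and use
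$$
\tilde w=\frac{z_+-\theta z_-}{1+\theta^2},\qquad p=\frac{\theta z_++z_-}{1+\theta^2}.
$$
We obtain $\sum_\iota\Lambda_{c_\iota}(\ell_{\iota_1},Z_{\iota_2},Z_{\iota_3})$, summed over $\iota\in\{+,-\}^3$, with
$$
c_\iota=\frac{k_2^2}{\langle k_2\rangle^2}\cdot\begin{cases}\mathcal O(k_1\theta_2^2)&\iota=(+,+,+),\\ \mathcal O(k_1)&\text{other }\iota\text{ with }\iota_1=+,\\ \mathcal O(\langle k_1\rangle)&\iota_1=-.\end{cases}\tag{5.9}
$$
The last two bounds are immediate from (5.5). For the first, the upper left entry of (5.5) combines with $-\Lambda_{\phi c_0}$ to give
$$
c_0\Big[\prod_{j=1}^3(1+\theta_j^2)^{-1}-\phi\Big]=\mathcal O(k_1\theta_2^2k_2^{2m}).
$$
In every other entry, the factor $\theta_2^2$ comes from $\epsilon k_1\lesssim\theta_2^2$, from the factor $\theta$ in the $+$ component of $p$, or from the factor $\theta_1^2$ in the $+$ component of $g$.

**Step 2: resonances.** Let $\Omega_\iota=\lambda_1^{\iota_1}+\lambda_2^{\iota_2}-\lambda_3^{\iota_3}$ and $d=\lambda_3-\lambda_2$. Then $0\le d\le\lambda_1$ and $|k_2\partial_{k_2}d|\lesssim\epsilon k_1$. The eight cases are as follows.

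| $\iota$ | $\lvert\Omega_\iota\rvert$ | lower bound, up to a constant |
|---|---|---|
| $+++$ | given by (5.7) | $\epsilon k_1\theta_2^2$ |
| $+--$ | $\lambda_1+d$ | $\epsilon k_1$ |
| $-++$, $---$ | $1+\lambda_1\pm d$ | $1$ |
| $++-$, $+-+$ | $1\pm\lambda_1+\lambda_2+\lambda_3$ | $\lambda_2$ |
| $-+-$ | $\lambda_2+\lambda_3-\lambda_1$ | $\lambda_2$ |
| $--+$ | $2+\lambda_1+\lambda_2+\lambda_3$ | $\lambda_2$ |

In each case $|k_2\partial_{k_2}\Omega_\iota|\lesssim|\Omega_\iota|$. Together with (5.9), this gives
$$
t_\iota:=i\epsilon c_\iota/\Omega_\iota=\mathcal O(1),\qquad\text{and}\qquad t_\iota=\mathcal O(M_2)\ \text{ if }\iota_2\ne\iota_3 .\tag{5.10}
$$
For the second bound, use $\lambda_2\approx\epsilon k_2$ and $\langle k_1\rangle\lesssim\langle k_2\rangle$ when $\epsilon k_2\le1$. When $\epsilon k_2>1$, use $\epsilon\langle k_1\rangle\lesssim1$.

**Step 3: the correction.** Define
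$$
E_3=\epsilon\sum_\iota\Lambda_{t_\iota}(\ell_{\iota_1},Z_{\iota_2},Z_{\iota_3})=:\epsilon\sum_\iota\operatorname{Re}\langle\mathcal T_\iota Z_{\iota_2},Z_{\iota_3}\rangle .
$$
The operators $\mathcal T_\iota$ are bounded on $L^2$, so $E_3=O(\epsilon)$.

Differentiate $E_3$ using (5.3) and (5.8). The linear terms multiply each symbol by $i\epsilon^{-2}\Omega_\iota$. They produce $-\sum\Lambda_{c_\iota}$, which is the required cancellation. The $O(1)$ remainders contribute $O(\epsilon)$.

It remains to treat the operators $T_b|D|$ and $T_n(\epsilon|D|)^{1/2}$ in (5.3). Both have the form $X=T_f|D|^\varrho$, with $f$ real, $\|f\|_{\mathcal A^1}\lesssim1$ and $\varrho\in\{\frac12,1\}$.

The symbol of $X-X^*$ is $O(|l|^\varrho)$. The symbol of $[\mathcal T_\iota,X]$, at input frequency $k$, is
$$
t_\iota(k_1,k+l)\,\chi\Big(\frac lk\Big)k^\varrho-\chi\Big(\frac l{k+k_1}\Big)(k+k_1)^\varrho\,t_\iota(k_1,k).
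$$
It is always $O(k^\varrho)$. When $k_1+|l|\le k/4$, it is $O(k^{\varrho-1}(k_1+|l|))$ by the mean value theorem. Hence it is $O((k_1+|l|)^\varrho)$.

By (5.8), $\mathcal T_\iota X-X^*\mathcal T_\iota$ is therefore bounded on $L^2$. So all $b$-terms, and the $n$-terms with $\iota_2=\iota_3$, contribute $O(\epsilon)$. When $\iota_2\ne\iota_3$, each $n$-term is $O(\epsilon)$ by itself, by (5.10), $M(\epsilon k)^{1/2}\le1$ and $\|n\|_{\mathcal A}\lesssim1$. ∎

## 6. Proof of Theorem 1

**Reduction to smooth data.** Truncate $w(0)$ and $r(0)$ to frequencies $k\le j$, and define $q(0)$ by $q_x=r\zeta$. This does not increase $\mathcal N$, and the data converge in the topology of (F1) as $j\to\infty$. By (F1) and weak lower semicontinuity of norms, it suffices to prove the theorem for smooth solutions.

**Part (a).** By (3.2), $\mathcal N(0)\le C(K_0)$. Suppose $\mathcal N\le K$ on an interval that contains $0$ and lies in $|\tau|\le\delta/\epsilon$. By Lemma 4 and Proposition 7, on this interval
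$$
\|\tilde\sigma\|_0^2+\epsilon^{-1}\|g\|_{\dot H^{-1/2}}^2+|E|\le C(K_0)+C(K)(\epsilon^{1/2}+\delta).
$$
Since $\tilde\sigma=\tilde w+\theta p+O_m(\epsilon^2)$, we have $\|\tilde\sigma\|_{\dot H^m}^2\le2E_2+C(K)\epsilon$. Then (5.6) gives
$$
E_2\le2E+2\Phi(\|\tilde\sigma\|_0)+C(K)\epsilon .
$$
Also $\|w-\tilde\sigma\|_0+\|w-\tilde w\|_m\le C(K)\epsilon$.

Consequently, if $\delta$ and $\epsilon$ are small in terms of $K$, then $\mathcal N\le K_1$, where $K_1\ge\mathcal N(0)$ depends only on $K_0$ and $m$. Choose $K=2K_1$, and then $\delta$ and $\epsilon_0$. While $\mathcal N\le K$, both $A$ and $|\zeta|$ are $1+O(\epsilon^2)$ pointwise. By (F1) and continuity of $\mathcal N$, the solution exists with $\mathcal N\le K_1$ for $|\tau|\le\delta/\epsilon$, that is, for $|t|\le\delta\epsilon^{-3}$. With (3.2), this proves (a).

**Part (b).** The function $u=-U/2$ solves the equation in Theorem 2. By (4.1), $\tilde u=\rho/2$ solves it with residual
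$$
\mathcal R=\partial_x|D|(M^2-1)\tilde u+O_0(\epsilon^2).
$$
We have $|M^2-1|\le2\epsilon k$, and $\|\rho\|_3\lesssim1$ by (a). Hence $\|\mathcal R\|_0\lesssim\epsilon$.

Write $2Y^\epsilon(t,\alpha)=\epsilon w_*(\tau,x)$, so that $w_*=4i(Pu)(\tau,x-\tau/\epsilon)$. Put $\mathsf d(\tau)=\|w-w_*\|_0$. Theorem 2 and $\|w-\tilde\sigma\|_0\lesssim\epsilon$ give
$$
\mathsf d(\tau)\lesssim(1+|\tau|)\,\mathsf d(0)+\epsilon(1+|\tau|)^2 .
$$
By (a), $\|q-w\|_{\dot H^{1/2}}\lesssim\epsilon^{1/2}$. Since $w-w_*$ is bounded in $H^1$, interpolation gives
$$
\|q-w_*\|_{\dot H^{1/2}}\lesssim\epsilon^{1/2}+\mathsf d^{1/2}\lesssim\epsilon^{1/2}+\epsilon^{-1/2}\mathsf d.
$$
Undoing the scaling,
$$
\|(W-2Y^\epsilon,Q-2Y^\epsilon)\|_{\mathcal H}\le\epsilon^{1/2}\mathsf d+\epsilon\|q-w_*\|_{\dot H^{1/2}}\lesssim\epsilon^{1/2}\mathsf d+\epsilon^{3/2}.
$$
Since $\epsilon^{1/2}\mathsf d(0)=\|W_0-2Y^\epsilon(0)\|_{L^2}$, this proves (b). ∎
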